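# How Far Is Infinity? A Strict Hierarchy for Scaling Economic Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonczarowski, Kominers, and Shorrer showed that logical compactness carries many economic theorems from finite to infinite models. We locate this method among the other existence arguments of economic theory. Over set theory without the Axiom of Choice, separation, separation together with fixed points, compactness, and efficient exchange form a strictly increasing hierarchy. Given separation, Kakutani's theorem in all dimensions is equivalent to the existence of one population of finite-depth reasoners, whose average behavior solves every fixed-point problem. At the top, we answer a question of those authors. Every infinite housing market has an efficient, individually rational mechanism that no finite or infinite coalition can manipulate. This fact is equivalent to the Axiom of Choice, so compactness cannot prove it.

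## 1 Introduction

Economic theory relies on a few general ways of showing that something exists. In a finite model, the choice among them is largely one of convenience, since all are theorems of elementary mathematics. In an infinite model, each rests on some nonconstructive principle, and we can ask whether one really does more than another.

Gonczarowski, Kominers, and Shorrer (2023, henceforth GKS) propose a single route to infinite models. Their Scaling Lemma extends a finite existence theorem whenever its conclusion can be expressed by constraints that each involve finitely many variables. Its success in revealed preference, matching, and games raises three questions.

- **Is the lemma needed?** Separating hyperplanes and fixed points have infinite-dimensional versions. Perhaps they already deliver whatever compactness does.
- **Do those two tools differ?** Hart and Schmeidler (1989) obtained correlated equilibria by separation. Perhaps a cleverer separation argument would also scale Nash's theorem.
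- **Where does the lemma stop?** GKS (Section 4.5) leave open whether their framework yields a strategy-proof, efficient, individually rational mechanism for infinite Shapley–Scarf markets. The difficulty is that a Pareto improvement may involve infinitely many trades.

We answer all three. We work in ZF, set theory without the Axiom of Choice (AC), and prove that

$$\text{Efficiency}\ \Longrightarrow\ \text{Compactness}\ \Longrightarrow\ \text{Equilibrium}\ \Longrightarrow\ \text{Separation},$$

and that no arrow reverses. Here Separation is the Hahn–Banach theorem, Equilibrium adds Kakutani's theorem to it, and Compactness is the Scaling Lemma. Each gap has an economic interpretation.

- **Equilibrium adds rational expectations.** Given Separation, Kakutani's theorem holds if and only if some population of finite-depth reasoners has almost surely accurate beliefs about itself. Separation does not supply this. It cannot even scale Nash's theorem to two-action games on forests of degree three.
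- **Compactness adds the power to treat equals unequally.** We construct a model of ZF in which a finite theory scales exactly when its finite instances have symmetric solutions. Hahn–Banach and Kakutani both hold there. The infinite versions of the strong axiom of revealed preference theorem and of equilibrium existence in trading networks fail.
- **Efficiency adds the rest of Choice.** The housing mechanism exists for any number of agents, and even infinite coalitions cannot manipulate it. Its existence is equivalent to AC. With countably many agents, no efficient and individually rational mechanism is Borel.

### 1.1 Technique

To prove that one principle does not imply another, we build a model of set theory whose objects are required to respect certain symmetries. Solutions of linear systems can be made symmetric by averaging. Equilibria cannot, because an average of equilibria need not be an equilibrium.

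We get around this by reducing all fixed-point problems, whatever their size, to one problem about a countable set. That problem can be solved in a small inner model and its solution reused everywhere. Forcing appears only in Sections 3.3 and 4.2.

### 1.2 Paper Outline

Section 2 states the hierarchy. Sections 3, 4, and 5 establish its three gaps, each beginning with a warm-up. Section 6 reviews related work, and Section 7 concludes.

## 2 Framework

Unless stated otherwise, all arguments are in ZF, which we assume to be consistent. Finite-dimensional separation and fixed-point theorems are provable in ZF, and we use them freely.

### 2.1 Descriptions and Correspondences

Variables range over $[0,1]$. A *formula* is a finite combination, by "and" and "or," of weak linear inequalities with rational coefficients. We write it as $\tau(v_1,\dots,v_k)$, where $\tau$ is one of countably many templates. A *description* is a set of formulae, and a *model* of it is an assignment satisfying all of them. A description is *linear* if each of its formulae is a single inequality.

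The **Scaling Lemma** says that a description has a model whenever each of its finite subsets does. This is equivalent to the formulation of GKS. Propositional formulae are a special case of ours, and propositional compactness is equivalent to the compactness of all cubes $[0,1]^I$ (see Jech, 1973, Chapter 2).

The Scaling Lemma for linear descriptions is a known equivalent of the **Hahn–Banach theorem** (see Luxemburg, 1969). In one direction, take the rescaled values of the desired functional as variables. In the other, Hahn–Banach gives a finitely additive probability on the finite subsystems under which each inequality is almost surely included, and we average their least-norm solutions. Real coefficients can be allowed, by replacing each inequality with the rational inequalities that it implies.

A *functional* on a cube is a linear function of finitely many coordinates. A point outside a closed convex subset of a cube is strictly separated from it by a functional, since finitely many coordinates witness that it lies outside.

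Let $K$ be a nonempty closed convex subset of a cube. A *Kakutani correspondence* $F:K\rightrightarrows K$ has nonempty closed convex values and is upper hemicontinuous, in the sense that $x\mapsto\sup\ell(F(x))$ is upper semicontinuous for every functional $\ell$. **Kakutani's theorem** says that every such correspondence has a fixed point. Under AC, this is the theorem of Fan (1952) and Glicksberg (1952). We do not assume that $K$ is compact, because doing so would hide the Scaling Lemma in the hypothesis.

### 2.2 A Hierarchy of Scaling Principles

We compare four statements.

- **Separation:** the Hahn–Banach theorem.
- **Equilibrium:** the Hahn–Banach theorem and Kakutani's theorem.
- **Compactness:** the Scaling Lemma.
- **Efficiency:** for every set of agents, the housing market of Section 5 has an efficient, individually rational, group strategy-proof mechanism.

**Theorem 2.1 (Hierarchy).** *Over ZF, Efficiency implies Compactness, Compactness implies Equilibrium, and Equilibrium implies Separation. None of the three converses is provable.*

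The theorem follows from Theorems 3.2 and 3.4, Corollary 4.4, and Theorem 5.2, together with the following classical result.

**Theorem 2.2 (Halpern and Lévy, 1971).** *Add a sequence of Cohen reals to the constructible universe $L$, and let $A$ be the set of these reals. Then $L(A)$ satisfies ZF and Compactness, but not AC.*

## 3 Fixed Points

### 3.1 Warm Up: Higher Number Wins

GKS list the game in which the higher number wins as a non-application of their lemma. A variant of that game shows that fixed points have unexpected strength.

**Theorem 3.1.** *Kakutani's theorem, even restricted to continuous functions, implies that there is a free ultrafilter on $\mathbb N$.*

*Proof.* Suppose there is none. Let $K\subseteq[0,1]^{\mathcal P(\mathbb N)}$ be the set of finitely additive probabilities on $\mathbb N$.

Fix $\nu\in K$, and let $\mathcal I$ be the ideal generated by the finite sets and the sets of $\nu$-measure less than $1/4$. We claim that $\mathbb N\in\mathcal I$. Otherwise, partition $\mathbb N$ into as many sets outside $\mathcal I$ as possible; there are at most four. For any cell $E$, the family $\{X:X\cap E\notin\mathcal I\}$ is then a free ultrafilter.

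So finitely many sets of $\nu$-measure less than $1/4$ cover all but finitely many integers. These sets keep measure less than $1/4$ on a neighborhood of $\nu$. Hence
$$r(\nu)=\sum_n (n+2)\max\{0,\,4\nu(\{n\})-1\}$$
is locally a finite sum, and is continuous on $K$.

For $s\ge0$, let $p(s)$ be the lottery over $\lfloor s\rfloor$ and $\lfloor s\rfloor+1$ with mean $s$. The map $p\circ r:K\to K$ is continuous. A fixed point would be some $p(s)$ with $r(p(s))=s$. But $p(s)$ puts mass at least $1/2$ on some $n\ge\lfloor s\rfloor$, so $r(p(s))\ge n+2>s$. ∎

### 3.2 One Population Solves Every Fixed-Point Problem

We now identify exactly what Kakutani's theorem adds to Separation. Define *types* recursively. There is an anchor type $t_0$, and every finitely supported rational probability distribution over previously defined types is a type. The set $T$ of types is countable. A type $t\ne t_0$ is a finite-depth reasoner who believes that a share $t(E)$ of the population has a type in $E$.

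A *population* is a finitely additive probability $\mu$ on all subsets of $T$ with $\mu(\{t_0\})=0$. It is *self-fulfilling* if
$$\mu\{t\ne t_0:|t(E)-\mu(E)|<\varepsilon\}=1\qquad\text{for all }E\subseteq T\text{ and }\varepsilon>0.$$
This definition refers to no particular game or economy.

**Theorem 3.2.**

1. *Compactness implies that a self-fulfilling population exists.*
2. *Let $\mu$ be self-fulfilling. Let $F$ be a Kakutani correspondence on $K$, let $f$ be any selection from $F$, and let $x_0\in K$. Define*
$$z(t_0)=x_0,\qquad z(t)=f\Big(\sum_s t(s)\,z(s)\Big)\quad\text{for }t\neq t_0.$$
*Then $x=\int z\,d\mu$, integrated coordinatewise, is a fixed point of $F$.*
3. *Given Separation, Kakutani's theorem holds if and only if a self-fulfilling population exists.*

*In particular, Compactness implies Equilibrium.*

*Proof of part 1.* We use the Scaling Lemma.

**Well describability.** Take a variable $m_E$ for each $E\subseteq T$, and write $[E,r]=\{t\ne t_0:t(E)\ge r\}$. The description consists of:

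1. the linear equations saying that $m$ is a population;
2. for each $E\subseteq T$ and rational $r$, the formula "$m_E\ge r$ or $m_{[E,r]}\le0$."

Applying the second kind of formula to $E$ and to its complement shows that every model is self-fulfilling.

**Finite-subset property.** Fix finitely many pairs $(E_i,r_i)$, and let $\mathcal C$ be the partition of $T$ generated by the $E_i$. For $p\in\Delta(\mathcal C)$, put
$$T(p)=\{t\ne t_0:\ t(E_i)<r_i\text{ for every }i\text{ with }p(E_i)<r_i\}.$$
This set is nonempty: approximate $p$ by a rational distribution supported on one type from each cell. Let $Q(p)$ be the set of distributions on the cells that meet $T(p)$.

For $p'$ near $p$ we have $T(p')\subseteq T(p)$, and so $Q(p')\subseteq Q(p)$. The finite-dimensional Kakutani theorem therefore gives some $p\in Q(p)$. For each cell $C$ with $p(C)>0$, place mass $p(C)$ on a type in $C\cap T(p)$. The resulting population agrees with $p$ on each $E_i$ and is supported on $T(p)$. It therefore satisfies the given formulae.

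*Proof of part 2.* Every functional inequality valid on $K$ survives integration, so $x\in K$. For $t\neq t_0$, write $y(t)=\sum_s t(s)z(s)$. Each coordinate of $z$ is a uniform limit of simple functions on $T$. Since $\mu$ is self-fulfilling, it follows that $\mu\{t:y(t)\in U\}=1$ for every neighborhood $U$ of $x$.

Suppose $x\notin F(x)$, and choose $\ell$ and $c$ with $\ell(x)>c>\sup\ell(F(x))$. By upper hemicontinuity, $\ell(f(y))<c$ for all $y\in K$ near $x$. Hence $\ell(z(t))<c$ on a set of measure one. Integrating gives $\ell(x)\le c$, a contradiction.

*Proof of part 3.* Separation provides a selection from any Kakutani correspondence $F$. Indeed, take the coordinates of all the points $f(x)$ as variables, and impose on $f(x)$ every functional inequality valid on $F(x)$. This linear description is finitely satisfiable, and any model is a selection. The "if" direction now follows from part 2.

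Conversely, let $K$ be the set of populations. Let $F(\mu)$ consist of those $\nu\in K$ satisfying
$$\nu\{t\ne t_0:|t(E)-\mu(E)|<\varepsilon\}=1\qquad\text{for all }E\subseteq T\text{ and }\varepsilon>0.\tag{1}$$
These conditions are linear in $\nu$. Any finitely many of them are satisfied by the point mass on a type that approximates $\mu$ on the relevant sets. So $F(\mu)$ is closed, convex, and, by Separation, nonempty.

Suppose $\sup\ell(F(\mu))<c$. By Separation, finitely many instances $(E_i,\varepsilon_i)$ of (1) already imply $\ell(\nu)<c$ for $\nu\in K$. If $|\mu'(E_i)-\mu(E_i)|<\varepsilon_i/2$ for each $i$, then every $\nu\in F(\mu')$ satisfies these instances. Thus $F$ is upper hemicontinuous. Its fixed points are the self-fulfilling populations. ∎

In a *game on a graph*, each player has finitely many actions, and her payoff depends on the actions of finitely many players. The set of players is arbitrary. Peleg (1969) proved that such games have Nash equilibria, and GKS reprove this by scaling.

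**Corollary 3.3.** *Let $\mu$ be self-fulfilling. In any game on a graph, let the anchor mix uniformly in every player's role, and let every other type mix uniformly over the best responses to the average profile that it expects. The $\mu$-average of these strategy profiles is a Nash equilibrium.*

*Proof.* Near any profile, each player's set of best responses can only shrink. So best response is a Kakutani correspondence on the product of the players' simplices, and part 2 applies. ∎

The corollary has content in ordinary mathematics with AC as well: one distribution over finite-depth reasoners produces an exact equilibrium in every one of these games.

### 3.3 Separation Cannot Scale Nash's Theorem

Separation gives every game on a graph a finitely additive correlated equilibrium, because obedience is a linear condition on the probabilities of cylinder sets. Nash equilibrium is different.

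**Theorem 3.4.** *There is a model of ZF in which Separation holds, but some two-action game on a forest of maximum degree three has no Nash equilibrium. In this model, Kakutani's theorem fails.*

A *parity function* is a map $\chi:\{0,1\}^{\mathbb N}\to\{0,1\}$ whose value changes whenever a single bit is changed. We build a game whose equilibria yield parity functions, and then a model that has none.

*Proof.* **The game.** The players are the pairs $(k,y)$ with $k\in\mathbb N$ and $y:\{k,k+1,\dots\}\to\{0,1\}$. We call $k$ the player's level. Her parent is obtained by deleting $y(k)$ and raising the level by one. Action 0 pays zero. If the parent plays $a\in\{0,1\}$, then action 1 pays $a-1/3$ when $y(k)=0$, and $2/3-a$ when $y(k)=1$.

Fix an equilibrium. If the parent plays the pure action $a$, the child plays $a+y(k)$ modulo 2. So a player who randomizes has a parent who randomizes. Two siblings cannot both randomize, because their indifference points differ. Each connected component therefore has at most one randomizing player on each level.

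We define $\chi$ separately on each component. If nobody in the component randomizes, let $\chi(y)$ be the action of $(0,y)$. Otherwise, take the lowest randomizing player and pad her sequence with initial zeros. Let $\chi(y)$ be the parity of the number of places where $y$ differs from that sequence. In either case, changing one bit changes $\chi$.

**The model.** Over a model of ZFC, force with the measure algebra of $\Omega=\{0,1\}^{\mathbb N\times\mathbb N}$ under fair coin tossing. Let $\dot r_m$ name row $m$ of the generic array. Let $\Gamma$ be the abelian group of transformations that flip finitely many bits, and let $\Gamma_m$ consist of those confined to rows $m,m+1,\dots$. Take the symmetric extension given by the filter of subgroups that the $\Gamma_m$ generate. It satisfies ZF (Jech, 1973, Chapter 5). We compute Boolean values in the full extension and regard them as events in $\Omega$.

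**There is no parity function.** Suppose $\dot\chi$ names one and is fixed by $\Gamma_m$. Let $b$ be the event that $\dot\chi$ is defined, and has the parity property, on the finite modifications of $\dot r_m$. This event is $\Gamma_m$-invariant and has positive measure. Put $c=b\cap[\![\dot\chi(\dot r_m)=0]\!]$.

If $\gamma_k$ flips bit $(m,k)$, then $\gamma_kc=b\setminus c$. Thus $c\,\triangle\,\gamma_kc=b$ for all $k$. But approximating $c$ by events that depend on finitely many bits shows that the measure of $c\,\triangle\,\gamma_kc$ tends to zero. This is a contradiction.

**Separation holds.** Let $\Phi$ be a finitely satisfiable linear description in the model, with a name $\dot\Phi$ fixed by $\Gamma_m$. Let $b$ now be the $\Gamma_m$-invariant event that $\dot\Phi$ is such a description. Choose a $\Gamma$-invariant set $W$ of hereditarily symmetric names that includes a name for every variable of $\Phi$.

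In the ground model, let $Z$ be the set of families $(\xi_w)_{w\in W}$ of $[0,1]$-valued elements of $L^\infty(\Omega)$ such that, almost everywhere,

- $\xi_w=\xi_{w'}$ on $[\![w=w']\!]$, for all $w,w'$; and
- $\tau(\xi_{w_1},\dots,\xi_{w_k})$ holds on $b\cap[\![\tau(w_1,\dots,w_k)\in\dot\Phi]\!]$, for all linear templates $\tau$ and all $w_1,\dots,w_k$.

The full extension satisfies AC, and its reals are named by random variables. So a name for a model of $\dot\Phi$, extended by zero, gives an element of $Z$. The set $Z$ is convex, and is compact in the product of the weak* topologies.

The group $\Gamma_m$ acts on $Z$ by $(\gamma\xi)_{\gamma w}=\gamma(\xi_w)$. These are commuting continuous affine maps, so the Markov–Kakutani theorem gives a common fixed point $\xi$. The canonical name $\dot\xi_w$ is then fixed by every element of $\Gamma_m$ that fixes $w$. The name for the assignment $w\mapsto\dot\xi_w$ is fixed by $\Gamma_m$. It is therefore hereditarily symmetric, and it names a model of $\Phi$.

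Finally, Kakutani's theorem fails because it would give the game an equilibrium. ∎

## 4 Compactness

### 4.1 Warm Up: Choosing the Compromise

Some revealed-preference theorems need the whole Scaling Lemma. Consider observations of choices from three-element menus. Call a dataset *rationalizable* if some strict order on the goods it mentions ranks every chosen good in the middle of its menu.

**Theorem 4.1.** *Compactness is equivalent to the statement that a dataset is rationalizable whenever all of its finite subsets are.*

*Proof.* Rationalizability has a description with one Boolean variable for each ordered pair of goods, which gives one direction.

For the other, consider coloring a set with two colors so that none of a given family of ordered triples is monochromatic. The compactness principle for this problem is equivalent to Compactness (Kátay, Tóth, and Vidnyánszky, 2023, Theorem 1.2). We reduce it to rationalizability following Opatrny (1979).

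Add a good $o$. For each triple $(a,b,c)$ with distinct entries, add a new good $m$, and record that $m$ is chosen from $\{a,m,b\}$ and $o$ from $\{m,o,c\}$. For a triple with exactly two distinct entries $a,c$, record that $o$ is chosen from $\{a,o,c\}$.

A valid coloring of finitely many triples rationalizes their observations. Put the two colors on opposite sides of $o$, and put each $m$ between $a$ and $b$, on the side opposite $c$. Conversely, an order rationalizing the whole dataset gives a valid coloring by sides of $o$. ∎

### 4.2 A Model in Which Scaling Is Equal Treatment

A *fragment* of a description $\Phi$ is a finite description $\Psi$ that becomes a subset of $\Phi$ under some substitution of variables. The substitution need not be injective, so a fragment may contain replicas of the same variable. A *symmetry* of $\Psi$ is a permutation of its variables that carries $\Psi$ to itself. We say that $\Phi$ *treats equals equally* if every fragment has a model that is invariant under all of that fragment's symmetries.

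Like the condition of GKS, this condition concerns only finite problems, and it is indifferent to how they are solved.

**Theorem 4.2.** *There is a model $N$ of ZF in which a self-fulfilling population exists, and in which the following are equivalent for every description $\Phi$:*

1. *$\Phi$ treats equals equally.*
2. *Every description whose finite subsets are fragments of $\Phi$ has a model.*

We first construct $N$. A *label* is a pair $\lambda=(n,s)$ of integers with $0\le s<n$, and $n$ is its *level*. Add Cohen reals $a_{\lambda,k}$ to $L$, one for each label $\lambda$ and each $k\in\mathbb N$, obtaining $L[G]$. Let $A$ be the set of all these reals. Define the *blocks* $B_\lambda=\{a_{\lambda,k}:k\in\mathbb N\}$, and put
$$P_n=\{B_{(n,s)}:s<n\},\qquad P=(P_n)_{n\ge1}.$$
The blocks are disjoint, and each is dense in $\{0,1\}^{\mathbb N}$.

Let $N$ consist of the sets hereditarily definable in $L[G]$ from ordinals, $P$, and finitely many elements of $A$. This is a model of ZF containing $L(A)$. It knows which blocks lie on each level, but does not have the labeling of all blocks.

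Let $H$ be the group of level-preserving permutations of labels that move finitely many labels. The following is the usual continuity lemma for Cohen models.

**Lemma 4.3.** *For a set-theoretic statement $\varphi$ with ordinal parameters, there is a relation $\bar\sigma\Vdash_{\bar\lambda}\varphi$ between tuples of finite binary strings and tuples of labels, definable in $L$ uniformly in the parameters, such that:*

*(a) For distinct $a_1,\dots,a_m\in A$ with labels $\bar\lambda$, the statement $\varphi(P,\bar a)$ holds in $L[G]$ if and only if $\bar\sigma\Vdash_{\bar\lambda}\varphi$ for some initial segments $\sigma_j$ of the $a_j$.*

*(b) The relation is unchanged when an element of $H$ is applied to $\bar\lambda$.*

*Proof.* Choose distinct coordinates $(\lambda_j,k_j)$. Write $\bar\sigma\Vdash_{\bar\lambda}\varphi$ if the condition that prescribes $\bar\sigma$ at these coordinates, and nothing else, forces $\varphi$ of $P$ and the corresponding reals. A permutation of coordinates that maps blocks onto blocks of the same level fixes the name of $P$. This gives (b), and shows that the choice of the $k_j$ is immaterial.

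The "if" direction of (a) is immediate. Conversely, let $p\in G$ force $\varphi$, and let $p'$ be its restriction to the relevant coordinates. Suppose an extension $q$ of $p'$ forced $\neg\varphi$. Permuting within blocks, we could move the other coordinates of $q$ away from those used by $p$. This would give compatible conditions forcing $\varphi$ and $\neg\varphi$. So $p'$ forces $\varphi$. ∎

To solve a description in $N$, we build a larger description in $L(A)$ that accounts for every way the reals might be labeled. We solve it there by compactness, using equal treatment to make the solution independent of the names of the blocks.

*Proof of Theorem 4.2.* By Lemma 4.3(a), every subset of $\mathbb N$ in $N$ belongs to $L(A)$. By Theorems 2.2 and 3.2, $L(A)$ has a self-fulfilling population. Since $T$ is countable, the two models have the same subsets of $T$, so this population is self-fulfilling in $N$.

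We next prove that condition 1 implies condition 2. Any description as in condition 2 inherits equal treatment from $\Phi$. So it suffices to find a model in $N$ of any $\Phi\in N$ that treats equals equally.

**Definition of the larger description.** Let $\Phi$ be definable from ordinals, $P$, and a tuple $\bar e$ of distinct elements of $A$. Let $n_0$ bound the levels of these elements. Let $H'\subseteq H$ be the subgroup fixing all labels of level at most $n_0$.

For a tuple $\bar a$ of distinct elements of $A$ outside $\bar e$, let $\pi(\alpha,\bar a)$ be the $\alpha$th set in the canonical enumeration of the sets definable from ordinals, $P$, $\bar e$, and $\bar a$. Fix an ordinal $\theta$ such that every variable of $\Phi$ equals some $\pi(\alpha,\bar a)$ with $\alpha<\theta$.

A *code* is a triple $j=(\alpha,\bar a,\bar\lambda)$, where $\alpha<\theta$ and $\bar\lambda$ assigns arbitrary labels to the entries of $\bar a$. These need not be the true labels.

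Let $R$ be either equality or a relation of the form "$\tau(\cdot,\dots,\cdot)\in\Phi$." Say that $R(j_1,\dots,j_k)$ is *certified* if both of the following hold:

- The codes give the same label to every real that they share.
- With these labels for their reals, and the true labels for $\bar e$, some initial segments of all these reals stand in the relation $\Vdash$ to the statement $R(\pi(\alpha_1,\bar a_1),\dots,\pi(\alpha_k,\bar a_k))$.

Let $\sim$ be the equivalence relation on codes generated by certified equalities. Define $\Phi^*$ to consist of the formulae $\tau([j_1],\dots,[j_k])$, over $\sim$-classes, for which "$\tau(j_1,\dots,j_k)\in\Phi$" is certified. By Lemma 4.3, both $\sim$ and $\Phi^*$ belong to $L(A)$ and are invariant under $H'$, which acts on the labels of codes.

**Finite-subset property.** We claim that every finite $\Psi\subseteq\Phi^*$ is a fragment of $\Phi$. Choose a certificate for each formula of $\Psi$. Whenever two codes in these certificates are equivalent, choose also a chain of certified equalities joining them. Let $d$ exceed the lengths of all the initial segments used.

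Only finitely many pairs $(a,\lambda)$ of a real and a label occur in the chosen codes. By density, we may choose distinct reals $b(a,\lambda)\in B_\lambda$ outside $\bar e$, each agreeing with $a$ on its first $d$ bits. Send the code $(\alpha,\bar a,\bar\lambda)$ to
$$\pi\big(\alpha,\ (b(a_1,\lambda_1),\dots,b(a_m,\lambda_m))\big).$$
By Lemma 4.3(a), this substitution makes every chosen certified statement true. It therefore gives a well-defined map on the variables of $\Psi$ that carries $\Psi$ into $\Phi$. This proves the claim.

Each code has a finite $H'$-orbit. So every finite subset of $\Phi^*$ lies in a finite $H'$-invariant subset $\Psi$, on which $H'$ acts by symmetries. By equal treatment, $\Psi$ has an $H'$-invariant model. We may take it to be rational, since all coefficients are rational, and we extend it by zero to the other variables.

Thus $\Phi^*$, together with the equations expressing $H'$-invariance, is finitely satisfiable in $L(A)$. By Theorem 2.2, it has a model $x^*\in L(A)$.

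**Returning to $\Phi$.** Write $\lambda(\bar a)$ for the true labels of $\bar a$. On the variables of $\Phi$, define
$$x(\pi(\alpha,\bar a))=x^*\big([\alpha,\bar a,\lambda(\bar a)]\big).$$
By Lemma 4.3(a), true statements are certified under the true labels. Hence $x$ is well defined and satisfies $\Phi$.

Since $x^*$ is $H'$-invariant, any labeling of the blocks that agrees with the true one up to level $n_0$ produces the same $x$. So $x$ is definable from ordinals, $x^*$, $P$, $\bar e$, and one real from each block of level at most $n_0$. Therefore $x\in N$.

**The converse.** Suppose a fragment $\Psi$ of $\Phi$, with $k$ variables, has no symmetric model. For each $n$, consider all copies of $\Psi$ whose variables are distinct blocks in $P_n$. Let $\Phi'$ be the disjoint union of all these copies, writing $(\Psi',B)$ for the variable $B$ of the copy $\Psi'$. Every finite subset of $\Phi'$ is a fragment of $\Phi$.

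Suppose $\Phi'$ has a model $x\in N$, definable from ordinals, $P$, and $\bar e$. Choose a copy $\Psi'$ on blocks $B_1,\dots,B_k$ whose level exceeds those of $\bar e$. Choose $b_j\in B_j$, and let $g$ be a symmetry of $\Psi'$.

For rational $q$, the inequality $x(\Psi',B_i)<q$ can be written as a statement about $P$, $\bar e$, and $\bar b$, by describing $\Psi'$ as the copy built on the blocks of $b_1,\dots,b_k$ in that order. If it is true, then Lemma 4.3 and density make it true of suitable reals $b_j'\in gB_j$. Since $g\Psi'=\Psi'$, this says that $x(\Psi',gB_i)<q$. As $g$, $i$, and $q$ were arbitrary, $x$ restricts to a symmetric model of $\Psi'$, a contradiction. ∎

### 4.3 Separation and Fixed Points Cannot Replace Compactness

**Corollary 4.4.** *Equilibrium holds in $N$, and Compactness fails. Moreover, $N$ contains a dataset that satisfies the strong axiom of revealed preference but has no rationalizing strict order. It also contains a trading network with substitutable preferences, and finitely many potential trades per agent, that has no Walrasian equilibrium.*

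*Proof.* A fragment of a finitely satisfiable linear description has a model. Averaging that model over the fragment's symmetries gives a symmetric one. So Separation holds in $N$, and Theorem 3.2(3) gives Kakutani's theorem.

No function in $N$ chooses one block from every $P_n$. Indeed, above the levels of its parameters, Lemma 4.3 would force it to choose every block on the level. Thus $\bigcup_nP_n$ has no linear order, and the empty dataset over these goods cannot be rationalized. In particular, Compactness fails.

For the network, take for each $n$ a seller who can sell at most one unit, at zero cost. Let her potential buyers be the elements of $P_n$, each with value 1. An equilibrium would select exactly one buyer from each $P_n$. ∎

## 5 Efficiency

In a *housing market*, each agent $i\in I$ owns a house, also called $i$. Her preference is a well-ordered list of distinct houses ending with her own. Unlisted houses are worse than listed ones. An *allocation* is an injection $x:I\to I$, so houses may be left empty.

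An allocation is *individually rational* if every agent receives a listed house. It is *efficient* if no allocation makes everyone weakly better off and someone strictly better off. A mechanism is *group strategy-proof* if no coalition, finite or infinite, can misreport so that all its members weakly gain and one strictly gains.

**Theorem 5.1 (Shapley and Scarf, 1974; Roth, 1982; Bird, 1984).** *In finite housing markets, top trading cycles is efficient, individually rational, and group strategy-proof.*

**Theorem 5.2.** *The following are equivalent:*

1. *The Axiom of Choice.*
2. *For every set of agents, there is an efficient, individually rational, group strategy-proof mechanism.*
3. *Every housing market with lists of length at most two has an efficient, individually rational allocation.*

Clearly statement 2 implies statement 3. We prove the other two implications in turn.

### 5.1 Warm Up: Hilbert's Hotel

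*Proof that 3 implies 1.* Let $(A_j)_{j\in J}$ be disjoint nonempty sets of agents. For each $j$, add new agents $(j,0),(j,1),\dots$. Agent $(j,n)$ lists house $(j,n+1)$ before her own, and each member of $A_j$ lists house $(j,0)$ before her own.

Consider an efficient, individually rational allocation. Suppose no member of $A_j$ receives $(j,0)$. Then moving every agent $(j,n)$ to house $(j,n+1)$, and giving $(j,0)$ to some member of $A_j$, is a Pareto improvement. So exactly one member of each $A_j$ receives $(j,0)$, which defines a choice function. ∎

### 5.2 Handling Infinite Trades and Infinite Coalitions

Assume AC, and fix a well-ordering of the agents. A *state* consists of a set of remaining agents and a set of remaining houses that includes all of their own. A remaining house is *vacant* if its owner has left. Each remaining agent points to her favorite remaining house. There are two kinds of *move*.

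- A *cycle* is a finite sequence of distinct agents, each pointing to the house of the next, with the last pointing to the house of the first.
- A *chain* starts at the least remaining agent, its *head*, and follows pointers from agents to owners without repetition. It continues until it reaches a vacant house, or continues forever.

In a move, each participating agent receives the house to which she points, and these agents and houses leave. Every house taken is vacant or owned by a participant, so the result is again a state.

A *run* is a transfinite sequence of moves that starts from the whole market, takes intersections at limit stages, and ends when no agent remains. Runs exist, because following pointers from the least remaining agent always reveals a cycle or a chain.

**Lemma 5.3.** *All runs at a given preference profile produce the same allocation.*

*Proof.* Regard a move as a set of agent–house pairs. Given two runs $(M_\alpha)$ and $(M'_\beta)$, we show by induction that every $M_\alpha$ occurs in the second run. Suppose all $M_\gamma$ with $\gamma<\alpha$ do. Write $M=M_\alpha$, and let $M'$ be the first move of the second run that shares an agent with $M$.

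The move $M'$ is none of the $M_\gamma$, so it shares no agent or assigned house with them. Its agents and assigned houses are therefore present when $M$ is made. By the choice of $M'$, the agents of $M$ are present when $M'$ is made, and hence so are the houses that they own.

The only other house that $M$ might assign is a vacant house $h$ at the end of a chain. We claim that $h$ is also present when $M'$ is made. Suppose an earlier move $M''$ of the second run took it. Then $M''$ is none of the $M_\gamma$, so its agents are present when $M$ is made. In particular, it does not contain the owner of $h$, so it is a chain. The heads of $M$ and $M''$ are each present when the other move is made, so they coincide. This contradicts the choice of $M'$.

Each of $M$ and $M'$ therefore assigns only houses that are available when the other is made. A common agent thus receives the same house in both. If the owner of that house belongs to either move, she is present in both states, and so belongs to both moves.

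The common agents are therefore closed under passing to the next participant in either move. If either move is a cycle, this makes the moves equal. If both are chains, their heads coincide as above, and again the moves are equal. ∎

*Proof that 1 implies 2 in Theorem 5.2.* Let $\phi(\succ)$ be the allocation produced by the runs at profile $\succ$, and write $x=\phi(\succ)$.

**Individual rationality and efficiency.** Each agent's own house is available when she leaves, so $x$ is individually rational. Suppose $y$ makes everyone weakly better off. If $y$ agrees with $x$ on all earlier moves of a run, then it gives the agents in the current move houses that still remain. These agents receive their favorite remaining houses under $x$, so $y$ agrees with $x$ on this move too. By induction, $y=x$.

**Monotonicity.** Let $\succ'$ be a profile in which every agent $i$ lists $x_i$, and ranks above $x_i$ only houses that she ranked above it under $\succ$. Any number of lists may change. Along a run for $\succ$, each agent still points to $x_i$ under $\succ'$ when she leaves. So the same sequence is a run for $\succ'$, and Lemma 5.3 gives $\phi(\succ')=x$.

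**Group strategy-proofness.** Suppose a coalition $S$ misreports and obtains an allocation $y$ with $y_i\succeq_i x_i$ for all $i\in S$. Form a third profile from the true one by moving $y_i$ to the top of $i$'s list for each $i\in S$. (If $y_i=i$, then $x_i=i$, and we use the one-entry list.) Monotonicity from the true profile says that the outcome at the third profile is $x$. Monotonicity from the misreported profile says that it is $y$. Hence $y=x$, and no member strictly gains. ∎

### 5.3 Further Remarks and Limitations

By Theorems 2.2 and 5.2, the housing theorem cannot be derived in ZF from the Scaling Lemma. There is also an obstacle in countable markets, even with AC available.

**Theorem 5.4 (ZFC).** *With a countably infinite set of agents, no efficient and individually rational mechanism is Borel. This holds even if the houses that each agent prefers to her own form a finite list or a list indexed by $\mathbb N$.*

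*Proof.* Let the agents be the finite sequences of natural numbers. Given a tree $S$ of such sequences, let each node of $S$ list its children in $S$, in numerical order, before its own house. All other agents list only their own houses. This profile is a Borel function of $S$.

In an individually rational allocation, a node that trades displaces a child, who must trade in turn. So trade requires an infinite branch. Conversely, an infinite branch gives a Pareto improvement on no trade. The mechanism therefore prescribes trade exactly when $S$ has an infinite branch. The set of such trees is not Borel (Kechris, 1995, Theorem 27.1). ∎

Suppose these allocations could be obtained from satisfiable descriptions over a fixed countable set of Boolean variables, with both the description and its decoding Borel in the profile. Decoding the lexicographically first model would give a Borel mechanism. Theorem 5.4 therefore rules out any such description.

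Allowing empty houses is necessary for Theorem 5.2. Let agent 0 have the list $(1,0)$, and let each agent $n\ge1$ have the list $(n+1,0,n)$. The individually rational bijections are the cycles $(0,1,\dots,n)$ for $n\ge0$, and each is Pareto dominated by the next.

## 6 Related Literature

**Methodology.** The scaling approach and the housing question are due to GKS. Zame (2007) and Lauwers (2010) use independence from ZF to study intergenerational equity. Pincus (1972) showed that Hahn–Banach does not imply compactness. Pincus and Solovay (1977) showed that it does not imply the existence of a free ultrafilter, and the model in Section 3.3 adapts their method of random reals and averaging. To our knowledge, the strict intermediate position of fixed-point theory and its characterization in Theorem 3.2 are new.

Kátay, Tóth, and Vidnyánszky (2023) determine which finite constraint languages need full compactness. They construct a model governed by cyclic symmetries, and the idea of symmetrizing finite solutions before applying compactness appears in their work. Theorem 4.2 concerns all finite symmetries and arbitrary descriptions with real variables. Li et al. (2026) characterize the finite languages that need no choice, and Bodor (2026) studies promise problems.

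**Games and fixed points.** The proof of Theorem 3.1 uses Klee's (1955) idea of retracting a noncompact convex set onto a ray. Self-fulfilling populations do for nonlinear maps what Banach limits do for affine ones. Their types resemble those of cognitive hierarchy models (Camerer, Ho, and Chong, 2004). The game in Section 3.3 follows the examples without measurable equilibria of Simon (2003), Levy (2013), and Hellman (2014). Its two thresholds work like the purification gate of Deligkas et al. (2022).

**Housing markets.** The closest work is that of Bade and Mandler (2022). For agents who arrive over an unbounded horizon, they extend top trading cycles to obtain efficient weak-core matchings and a strategy-proof mechanism. Existence in that setting is theirs. Our contributions are the treatment of arbitrary populations and infinite coalitions, the equivalence with AC, and the Borel impossibility. Our chain rule adapts those of Abdulkadiroğlu and Sönmez (1999) and Roth, Sönmez, and Ünver (2004). The passage from monotonicity to coalitional incentives follows Takamiya (2001).

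## 7 Discussion

The Scaling Lemma is strictly stronger than separation and fixed points combined, and strictly weaker than efficient exchange. All four principles are true under AC, so the hierarchy does not cast doubt on any of them. It tells us which kinds of argument can scale a given theorem and which cannot.

Two questions remain open here. We do not know whether Kakutani's theorem yields a self-fulfilling population without Separation. Nor do we know whether Equilibrium implies the Scaling Lemma for Borel descriptions whose variables are indexed by real numbers, a class that includes many economic applications.
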